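\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\calclayout

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Corr}{Corr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Noise Sensitivity from the Schwarz Lemma]{Noise Sensitivity of Hierarchical Functions from the Schwarz Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Mossel proved that a tree of functions on independent inputs, each $\eps$-far from linear, has noise stability exponentially small in its depth.
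We give one short, self-contained proof of both their multilinear theorem and their general theorem.
It needs no Fourier or Efron--Stein expansion.
The correlation at a vertex is a value of a polynomial that maps the unit disc to itself, and Schwarz's lemma bounds that value.

The proof gives explicit constants and attains the optimal rate $(1-\eps)^d$ at depth $d$.
\end{abstract}

\maketitle

\section{Introduction}

This note connects a theorem from learning theory with a classical inequality from complex analysis.
The theorem says that deep compositions of non-linear functions are sensitive to noise.
The inequality is Schwarz's lemma.

Composition is a familiar source of noise sensitive functions.
Benjamini, Kalai and Schramm~\cite{BKS} discuss recursive majority, and Mossel and O'Donnell~\cite{MO} use recursion to build monotone functions of nearly extremal sensitivity.
Motivated by hierarchical models of deep learning, Li and Mossel~\cite{LM} showed that no special choice of the components is needed: it is enough that they act on disjoint inputs and stay far from linear.
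Their proof, the only one we know of, has three ingredients:
\begin{itemize}
\item for multilinear components, the Fourier expansion;
\item for general components, the Efron--Stein decomposition~\cite{ES}, together with two results of Mossel~\cite[Propositions 2.11 and 2.12]{Mossel} on how Markov operators act on its terms, extended from discrete to arbitrary spaces;
\item an analysis of the resulting recursion in two stages, one for correlations near $1$ and one for correlations near $0$.
\end{itemize}

We keep their induction over the tree and replace these ingredients.
Our observation is that the correlation between the two sets of inputs can be multiplied by a complex parameter.
The correlation of the outputs then becomes a polynomial that is bounded by $1$ on the unit disc and vanishes at the origin, and non-linearity bounds its derivative there.
Schwarz's lemma now applies, so the terms of higher order never have to be identified.
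One use of Bernoulli's inequality handles the recursion.

The tools have precedents.
Tensor products of operators give a standard proof of Witsenhausen's theorem~\cite{Wit} that maximal correlation tensorizes; see Kumar's argument as presented in~\cite{KA}.
Mendel and Naor~\cite{MN} and Eskenazis and Ivanisvili~\cite{EI} use complex noise parameters to prove decay estimates on the Hamming cube.
The function $\psi$ below is a standard majorant in the iteration of self-maps of the disc; see, e.g., Nicolau~\cite[Section 2]{Nicolau}, where its iterates are estimated through the K\oe nigs function.

\subsection{Our Results}
A \emph{hierarchical function} $f:\R^n\to\R$ is computed by a finite rooted tree.
The leaves are the $n$ coordinates, each used once.
Each internal vertex applies a measurable real function, its \emph{gate}, to the values of its children, and $f$ is the value of the root.
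We say that $f$ has \emph{depth $d$} if every leaf is at distance at least $d$ from the root.

For spaces $U,V$ of real square-integrable random variables, $\Corr(U,V)$ is the supremum of $\Corr(u,v)$ over $u\in U$ and $v\in V$, where a constant has correlation $0$ with everything.
We work in two settings at once.
For a real random variable $Z$, put
\[
\cL(Z)=
\begin{cases}
\operatorname{span}\{1,Z\} & \text{in the \emph{multilinear setting}},\\
L^2(Z) & \text{in the \emph{general setting}},
\end{cases}
\]
where $L^2(Z)$ consists of all square-integrable functions of $Z$.
In the multilinear setting, gates must be multilinear polynomials and inputs must have finite variance.
Write
\[ r(Z,W)=\Corr(\cL(Z),\cL(W)). \]
This is $\abs{\Corr(Z,W)}$ in the first setting and the maximal correlation in the second.
A gate $g$ is \emph{$\eps$-far from additive} at $Z=(Z_1,\dots,Z_m)$ if
\begin{equation}\label{eq:far}
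\Corr\bigl(\cL(g(Z)),\,\cL(Z_1)+\dots+\cL(Z_m)\bigr)\le\sqrt{1-\eps}.
\end{equation}
Throughout, $0<\eps\le1$.
The following estimate for one gate holds in either setting.

\begin{lemma}\label{lem:main}
Let $(X_1,Y_1),\dots,(X_m,Y_m)$ be independent pairs with $r(X_i,Y_i)\le\rho$, where $0<\rho<1$.
Let $g$ be $\eps$-far from additive at both $X$ and $Y$, and put $\lambda=1-\eps$.
Then
\[ r(g(X),g(Y))\le\psi(\rho):=\rho\,\frac{\lambda+\rho}{1+\lambda\rho}. \]
\end{lemma}

Iterating it gives the two theorems.
For $0<\delta<1$, write $c_\delta=1+\frac1{1-\delta}$.

\subsubsection{Multilinear functions}
As in~\cite{LM}, a hierarchical function with multilinear gates has \emph{non-linearity $\eps$} on input $X$ if each gate $g$, with the inputs $Z$ that it then receives, satisfies $\E[(g(Z)-\ell(Z))^2]\ge\eps\Var g(Z)$ for all affine $\ell$.

\begin{theorem}[cf.\ {\cite[Theorem 1.4]{LM}}]\label{thm:multilinear}
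Let $(X_1,Y_1),\dots,(X_n,Y_n)$ be independent pairs, where $X_i$ and $Y_i$ have equal means, equal finite variances, and $\abs{\Corr(X_i,Y_i)}\le\rho<1$.
Let $f$ be a hierarchical function of depth $d$ with multilinear gates and non-linearity $\eps$ on input $X$.
Then for every $\delta\in(0,1)$ with $\delta\le\eps$,
\[ \abs{\Corr(f(X),f(Y))}\le(1-\delta)^d\,\frac{\rho}{(1-\rho)^{c_\delta}}. \]
\end{theorem}

\subsubsection{General functions}
Again as in~\cite{LM}, a hierarchical function has \emph{non-separability $\eps$} on input $X$ if each gate, with the inputs that it then receives, satisfies \eqref{eq:far} with $\cL=L^2$.

\begin{theorem}[cf.\ {\cite[Theorem 1.9]{LM}}]\label{thm:general}
Let $(X_1,Y_1),\dots,(X_n,Y_n)$ be independent pairs with $\Corr(L^2(X_i),L^2(Y_i))\le\rho<1$.
Let $f$ be a hierarchical function of depth $d$ that has non-separability $\eps$ on input $X$ and on input $Y$.
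Then for every $\delta\in(0,1)$ with $\delta\le\eps$,
\[ \Corr\bigl(L^2(f(X)),L^2(f(Y))\bigr)\le(1-\delta)^d\,\frac{\rho}{(1-\rho)^{c_\delta}}. \]
\end{theorem}

\begin{remark}
With $C=c_\delta/\log\frac1{1-\delta}$, the right side in both theorems equals
\[ \rho\,(1-\delta)^{d-C\log\frac1{1-\rho}}. \]
Dropping the factor $\rho$ gives the statements of~\cite{LM}, which concern $0<\delta<\eps$.
For $\eps<1$ we also get the endpoint $\delta=\eps$, and no faster rate is possible~\cite[Remark 2.1]{LM}.
\end{remark}

\subsection{Applications}
Li and Mossel combine these two theorems with known hardness results to get lower bounds for statistical query learning, on Boolean and on Gaussian inputs, and for noisy gradient descent.
Our statements imply theirs, so they can be used in the same way.
We refer to~\cite[Section 1.2]{LM} for those deductions.

\subsection{Section Overview}
Section~\ref{sec:gate} recalls two textbook facts, with proofs, and proves Lemma~\ref{lem:main}.
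Section~\ref{sec:tree} deduces both theorems.

\section{Noise stability of a single gate}\label{sec:gate}

\subsection{Preliminary setup}
Norms of random variables are $L^2$ norms.
For $X=(X_1,\dots,X_m)$ with independent coordinates, let $\cH(X)$ be the closed span of the products $u_1\cdots u_m$ with $u_i\in\cL(X_i)$.
This is the space of multilinear polynomials in $X$ in the multilinear setting, and all of $L^2(X)$ in the general setting.
In both cases it contains $\cL(g(X))$ for every gate $g$.
When operators have complex coefficients, we let them act on the complexified spaces.
This does not change the norm of a real operator, since $\norm{u+iv}^2=\norm u^2+\norm v^2$ for real $u,v$.

\begin{fact}\label{fact:tensor}
Let $X$ and $Y$ each have independent coordinates, and let $T_i:\cL(X_i)\to\cL(Y_i)$ be bounded operators.
Then $\prod_iu_i\mapsto\prod_iT_iu_i$ extends to an operator $\bigotimes_iT_i:\cH(X)\to\cH(Y)$ of norm at most $\prod_i\norm{T_i}$.
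\end{fact}

\begin{proof}
By independence, $\cH(X)$ is the Hilbert tensor product of the $\cL(X_i)$, and likewise for $Y$.
Acting on one factor at a time, we need only show $\norm{T\otimes I}\le\norm T$.
A finite sum of tensors can be written as $\sum_ku_k\otimes e_k$ with the $e_k$ orthonormal.
Its squared norm is $\sum_k\norm{u_k}^2$, and that of its image is $\sum_k\norm{Tu_k}^2$.
\end{proof}

\begin{fact}[Schwarz--Pick; see {\cite[Chapter I]{Garnett}}]\label{fact:schwarz}
Let $\varphi$ be a real polynomial with $\abs{\varphi(z)}\le1$ for complex $\abs z\le1$.
If $\varphi(0)=0$ and $\abs{\varphi'(0)}\le\lambda<1$, then $\varphi(\rho)\le\rho\frac{\lambda+\rho}{1+\lambda\rho}$ for $0<\rho<1$.
\end{fact}

\begin{proof}
Let $q(z)=\varphi(z)/z$ and $a=q(0)=\varphi'(0)$.
On the disc, $\abs q\le1$ by the maximum principle, so $w=\frac{q-a}{1-aq}$ also satisfies $\abs w\le1$.
As $w(0)=0$, Schwarz's lemma gives $\abs{w(\rho)}\le\rho$.
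Finally $q=\frac{a+w}{1+aw}$, which increases in each of $a,w\in(-1,1)$.
\end{proof}

\subsection{Main lemma}
The polynomial $\varphi$ in the next proof has a simple meaning for $0\le z\le\rho$.
It is the correlation that remains after each $Y_i$ is independently resampled with probability $1-z/\rho$.
The hypothesis $r(X_i,Y_i)\le\rho$ keeps it bounded on the whole unit disc.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Fix $G\in\cL(g(X))$ and $H\in\cL(g(Y))$ with mean $0$ and norm $1$.
We must show that $\E[GH]\le\psi(\rho)$.

Let $P_i$ be the orthogonal projection onto $\cL(Y_i)$.
If $u\in\cL(X_i)$ has mean $0$, then so does $P_iu$, and $\norm{P_iu}^2=\E[u\,P_iu]\le\rho\norm u\norm{P_iu}$.
Thus $\norm{P_iu}\le\rho\norm u$.
By Pythagoras, the operator $T_i(z):\cL(X_i)\to\cL(Y_i)$ given by
\[ T_i(z)u=\E u+\frac z\rho\,P_i(u-\E u) \]
has norm at most $1$ for $\abs z\le1$.
By Fact~\ref{fact:tensor}, the real polynomial
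\[ \varphi(z)=\E\bigl[H\cdot(T_1(z)\otimes\dots\otimes T_m(z))G\bigr] \]
therefore satisfies $\abs{\varphi(z)}\le1$ for $\abs z\le1$.

Put $G_i=\E[G\mid X_i]$ and $H_i=\E[H\mid Y_i]$.
Then $G_i\in\cL(X_i)$, $H_i\in\cL(Y_i)$, and
\begin{equation}\label{eq:values}
\varphi(\rho)=\E[GH],\qquad
\varphi(0)=\E G\,\E H,\qquad
\varphi'(0)=\frac1\rho\sum_i\Cov(G_i,H_i).
\end{equation}
Indeed, these claims hold for all $G\in\cH(X)$ and $H\in\cH(Y)$.
By linearity and continuity in each of $G$ and $H$, it suffices to check them for products $G=\prod_iu_i$ and $H=\prod_iv_i$.
There they can be read off from $G_i=u_i\prod_{j\ne i}\E u_j$, the same formula for $H_i$, and
\[ \varphi(z)=\prod_i\Bigl(\E u_i\,\E v_i+\frac z\rho\Cov(u_i,v_i)\Bigr). \]

For our $G$, the $G_i$ are independent with mean $0$.
So by \eqref{eq:far}, their sum $A$ satisfies
\[ \norm A^2=\sum_i\norm{G_i}^2=\E[GA]\le\sqrt\lambda\,\norm A. \]
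Hence $\sum_i\norm{G_i}^2\le\lambda$, and likewise $\sum_i\norm{H_i}^2\le\lambda$.
Now \eqref{eq:values} gives $\varphi(0)=0$ and $\abs{\varphi'(0)}\le\sum_i\norm{G_i}\norm{H_i}\le\lambda$.
By Fact~\ref{fact:schwarz}, $\E[GH]=\varphi(\rho)\le\psi(\rho)$.
\end{proof}

\section{Hierarchical functions}\label{sec:tree}

In both theorems, every gate satisfies \eqref{eq:far} on input $X$ and on input $Y$.
For Theorem~\ref{thm:general} this is the hypothesis.
For Theorem~\ref{thm:multilinear}, the identity
\[ \min_{a,b}\E[(g-a-b\ell)^2]=\bigl(1-\Corr(g,\ell)^2\bigr)\Var g \]
gives \eqref{eq:far} on input $X$.
It carries over to $Y$ because every vertex computes a multilinear polynomial in the inputs, and covariances of such polynomials depend only on the means and variances of the inputs.

\begin{proof}[Proof of Theorems~\ref{thm:multilinear} and~\ref{thm:general}]
Condition \eqref{eq:far} persists when $\eps$ decreases, so we may take $\eps=\delta$.
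We may also take $\rho>0$, since the case $\rho=0$ follows by letting $\rho\downarrow0$.
Put $\lambda=1-\delta$ and $c=c_\delta=1+1/\lambda$.
Define $\rho_0=\rho$ and $\rho_{k+1}=\psi(\rho_k)$, a decreasing sequence in $(0,1)$.

Let $f_v$ be the value of a vertex $v$, and let $k(v)$ be the distance from $v$ to the nearest leaf below it.
We claim that $r(f_v(X),f_v(Y))\le\rho_{k(v)}$.
For a leaf this is assumed.
For an internal vertex $v$, the pairs $(f_w(X),f_w(Y))$ at its children $w$ are independent, as they use disjoint sets of inputs.
By induction each has $r\le\rho_{k(w)}\le\rho_{k(v)-1}$, so Lemma~\ref{lem:main} proves the claim.
In particular, $r(f(X),f(Y))\le\rho_d$.

To bound $\rho_d$, let $0<x<1$ and $t=\frac{(1-\lambda)x}{1+\lambda x}$.
Then
\[
\psi(x)=\lambda x\,(1+ct)
\qquad\text{and}\qquad
1-\psi(x)=\frac{1-x^2}{1+\lambda x}=(1-x)(1+t).
\]
Bernoulli's inequality $1+ct\le(1+t)^c$ gives
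\[ \frac{\psi(x)}{(1-\psi(x))^c}\le\lambda\,\frac{x}{(1-x)^c}. \]
Applying this $d$ times, we conclude that
\[ \rho_d\le\frac{\rho_d}{(1-\rho_d)^c}\le\lambda^d\frac{\rho}{(1-\rho)^c}.\qedhere \]
\end{proof}

\begin{remark}
When $\eps=1$, Lemma~\ref{lem:main} holds with $\psi(\rho)=\rho^2$.
The same induction then gives the doubly exponential bound $\rho^{2^d}$ noted in~\cite{LM}.
\end{remark}

\begin{remark}
For one gate, Li and Mossel obtain $(1-\eps)\rho+\eps\rho^2$, which is slightly smaller than $\psi(\rho)$ when $\eps<1$.
The theorems do not need this, but our method recovers it.
In the proof of Lemma~\ref{lem:main}, put $B=\sum_iH_i$, $R=G-A$ and $S=H-B$.
Both $R$ and $S$ have conditional mean $0$ given any one pair $(X_i,Y_i)$, so $\E[GH]=\E[AB]+\E[RS]$.
By \eqref{eq:values}, the polynomial attached to $(R,S)$ vanishes to second order at $0$, so the maximum principle gives $\E[RS]\le\rho^2\norm R\norm S$.
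Also $\E[AB]=\sum_i\E[G_iH_i]\le\rho\norm A\norm B$.
Since $\norm R^2=1-\norm A^2$ and $\norm S^2=1-\norm B^2$, setting $s=\frac12(\norm A^2+\norm B^2)\le1-\eps$ yields
\[ \E[GH]\le s\rho+(1-s)\rho^2\le(1-\eps)\rho+\eps\rho^2. \]
\end{remark}

\end{document}
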